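\documentclass[hidelinks]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{float}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{leftmargin=0cm, itemindent=1cm}

\newcommand{\As}{\mathbf{As}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\sq}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}

\title{On the tensor square of the non-unital associative operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of free double semigroups, by giving complete invariants for the operations of the Boardman--Vogt tensor square of the non-unital associative operad. This classifies in every arity the hidden commutativity relations discovered by Kock, for which a classification was known only up to arity nine. We also count the operations and answer a question of Bremner and Dotsenko.
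\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Boardman--Vogt tensor square $\DS=\As\otimes\As$ of the non-unital associative operad, which we determine completely in Theorem \ref{main} below. Its algebras are the \textit{double semigroups}: sets with two associative products, written $A|B$ and $A/B$, which satisfy the interchange law
\begin{equation}
(A|B)/(C|D)=(A/C)|(B/D).
\label{inter}
\end{equation}
An operation of $\DS$ is thus a class of terms without repeated letters, modulo these three laws. We picture a term as a subdivided square, in which $A|B$ puts $A$ to the left of $B$ and $A/B$ puts $A$ above $B$. The symmetries of the square act on $\DS$, by reversing either product or exchanging the two.

The statement needs some vocabulary. The letters along the north, south, west and east sides of a term form its \textit{side words} $N,S,W,E$. For a single letter all four are that letter, and
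\begin{align*}
N(A|B)&=N(A)N(B), & S(A|B)&=S(A)S(B), & W(A|B)&=W(A), & E(A|B)&=E(B),\\
W(A/B)&=W(A)W(B), & E(A/B)&=E(A)E(B), & N(A/B)&=N(A), & S(A/B)&=S(B).
\end{align*}
The three laws preserve these words. A letter is a \textit{boundary letter} if it occurs in a side word, and \textit{interior} otherwise. It is a \textit{pillar} if it occurs in both $N$ and $S$, and a \textit{beam} if it occurs in both $W$ and $E$. An operation with neither pillars nor beams is \textit{full}. A full operation has four distinct corner letters, always denoted by $a,b,c,d$ (north-west, north-east, south-west, south-east). Each of its other boundary letters lies on exactly one side, and is called a \textit{port}. When we allow a factor to be \textit{empty}, we mean that it may be left out of the product; \eqref{inter} is never applied with an empty entry.

\begin{theorem}
Up to a symmetry of the square, every operation $u$ of $\DS$ falls under exactly one of the following cases, in which $A,B,U,P$ are operations that may be empty.
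\begin{enumerate}
\item[(i)] $u$ has a pillar $x$. Then $u=A|x|B$ for unique $A$ and $B$.
\item[(ii)] $u$ is full and has no ports outside the north side. Then $u=(a|U|b)/(c|d)$ for a unique $U$.
\item[(iii)] $u$ is full and has exactly two ports, $p$ on the north side and $q$ on the south side. Then $u=(a/c)|(p/P/q)|(b/d)$ for a unique $P$.
\item[(iv)] $u$ is full and has exactly two ports, $p$ on the north side and $q$ on the west side. Then
$$u=\big((a|p)/(q|x_1|\cdots|x_r)/c\big)\,\big|\,(b/d)$$
for an ordering $x_1,\dots,x_r$ of its interior letters. Two orderings give the same operation if and only if they have the same first letter and the same last letter.
\item[(v)] $u$ is full and has at least three ports, not all on one side. Then $u$ is determined by its side words and its set of interior letters. Every choice of such data occurs.
\end{enumerate}
\label{main}
\end{theorem}

The figure shows cases (ii), (iii) and (iv).

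\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.8]
\draw (0,0) rectangle (3,3);
\draw (0,1)--(3,1) (1.5,0)--(1.5,1) (.7,1)--(.7,3) (2.3,1)--(2.3,3);
\node at (.35,2) {$a$}; \node at (1.5,2) {$U$}; \node at (2.65,2) {$b$};
\node at (.75,.5) {$c$}; \node at (2.25,.5) {$d$};
\begin{scope}[xshift=4.5cm]
\draw (0,0) rectangle (3,3);
\draw (.7,0)--(.7,3) (2.3,0)--(2.3,3) (0,1.5)--(.7,1.5) (2.3,1.5)--(3,1.5) (.7,.7)--(2.3,.7) (.7,2.3)--(2.3,2.3);
\node at (.35,2.25) {$a$}; \node at (.35,.75) {$c$}; \node at (2.65,2.25) {$b$}; \node at (2.65,.75) {$d$};
\node at (1.5,2.65) {$p$}; \node at (1.5,1.5) {$P$}; \node at (1.5,.35) {$q$};
\end{scope}
\begin{scope}[xshift=9cm]
\draw (0,0) rectangle (4,3);
\draw (3.3,0)--(3.3,3) (3.3,1.5)--(4,1.5) (0,1)--(3.3,1) (0,2)--(3.3,2) (1.9,2)--(1.9,3) (.7,1)--(.7,2) (1.5,1)--(1.5,2) (2.5,1)--(2.5,2);
\node at (.95,2.5) {$a$}; \node at (2.6,2.5) {$p$}; \node at (1.65,.5) {$c$};
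\node at (.35,1.5) {$q$}; \node at (1.1,1.5) {$x_1$}; \node at (2,1.5) {$\cdots$}; \node at (2.9,1.5) {$x_r$};
\node at (3.65,2.25) {$b$}; \node at (3.65,.75) {$d$};
\end{scope}
\end{tikzpicture}
\end{figure}

If the two products have units, they coincide and are commutative by the Eckmann--Hilton argument \cite{EH}. Kock \cite{Kock} discovered that part of this survives without units: two of the central letters of a $4\times4$ array can be transposed. This raised the problem of finding all such \textit{commutativity relations}, that is, all pairs of an operation and a permutation fixing it, and more generally of describing which terms are equal. Bremner and Madariaga \cite{BM} showed by computer that the first relations occur in arity nine, and determined those. Bagherzadeh and Bremner \cite{BB} found further ones in arity ten. To our knowledge, no description of $\DS$ in arbitrary arity was available (see also Remark \ref{history}).

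Our starting point is the proof of Dunn additivity by Barata and Moerdijk \cite{BaM}. They compare two expressions for an operation of a tensor product by looking only at the outermost operations, pass to a common refinement by means of the interchange law, and leave the rest to induction on the arity. In $\DS$ there is no configuration of cubes to dictate the refinement, and no constant to fill its empty cells. We show that pillars and beams are the only obstructions to refining, and that in their absence there is a choice of refinements. Comparing the choices yields both the commutativity relations and the invariants.

To state the consequences, define the \textit{pools} of an operation recursively. In cases (i)--(iii) they are the pools of $A$ and $B$, of $U$, and of $P$, respectively. In case (iv) the only pool is $\{x_2,\dots,x_{r-1}\}$, and in case (v) it is the set of interior letters.

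\begin{corollary}
\leavevmode
\begin{enumerate}
\item[(a)] The stabilizer of an operation of $\DS(n)$ in $\Sigma_n$ is the product of the symmetric groups of its pools.
\item[(b)] Every stabilizer is generated by transpositions which arise, by substitution and insertion in a larger term, from four relations and their images under the symmetries of the square. Three of these relations have arity nine and one has arity ten.
\item[(c)] The word problem for free double semigroups can be solved in polynomial time.
\end{enumerate}
\label{stab}
\end{corollary}

\begin{corollary}
Let $f_n$ be the number of elements of length $n$ in the free double semigroup on one generator. Put $z=1/(1-t)$ and $\gamma=(1-t)^{-4}-1-4t/(1-t)-6t^2$. Then $f=\sum_{n\geq1} f_nt^n$ is the algebraic series determined by
$$f=\frac{2t(1+f)^2}{1+t(1+f)}-t+t^4\Big(1+4f+2t^2(1+f)+4t^2(1+t+t^2z)+z\gamma\Big).$$
Its first coefficients are $1,\ 2,\ 6,\ 21,\ 78,\ 298,\ 1158,\ 4549,\ 18059,\ 72531$. The same equation with $z=e^t$ determines $\sum_{n\geq 1}|\DS(n)|\,t^n/n!$.
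\label{count}
\end{corollary}

Finally, Bremner and Dotsenko \cite[\S1.3]{BD} suggested that the first relation occurs in arity nine because $9=3\cdot3$. They asked whether the tensor product of two $\Sigma$-free operads, whose first relations have arities $k$ and $l$, is always $\Sigma$-free below arity $kl$. For $k\geq3$, let $\M_k$ be the operad generated by one binary product, with all bracketings of $x_1\cdots x_n$ identified whenever $n\geq k$. It is $\Sigma$-free and its first relations have arity $k$.

\begin{theorem}
If $k\geq4$ and $l\geq3$, then $\M_k\otimes\M_l$ is not $\Sigma$-free in arity $k+l+2$. Hence the question has a negative answer for all $k,l\geq3$ with $(k,l)\neq(3,3)$.
\label{question}
\end{theorem}

\section{The proof of Theorem 1}

We regard terms as binary trees. A \textit{move} is one application of one of the three laws to a subterm. Each statement below will also be used in the forms obtained from it by the symmetries of the square.

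A letter lies in $N(t)$ exactly when the path to it from the root of $t$ never enters the lower argument of a product $/$. This has the following immediate consequences.
\begin{enumerate}
\item[(F1)] If a subterm $t'$ of $t$ contains a letter of $N(t)$, then $N(t')$ is a consecutive subword of $N(t)$.
\item[(F2)] A letter is a pillar exactly when the path to it passes only through products $|$. In particular, an operation with both a pillar and a beam is a single letter.
\item[(F3)] The words $N$ and $W$ begin with the same letter and share no other. In particular, if $W(u)$ is a single letter $x$, then $x$ is a pillar and $u=x|U$, with $U$ possibly empty.
\end{enumerate}

We first decide when an operation can be cut in a given direction.

\begin{lemma}
\leavevmode
\begin{enumerate}
\item[(a)] If $x$ is a pillar of $u$, then $u=A|x|B$ for unique, possibly empty, $A$ and $B$.
\item[(b)] If $u$ has no pillar, then $u=A/B$ for some operations $A$ and $B$.
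\end{enumerate}
\label{pillar}
\end{lemma}

\begin{proof}
(a) By (F2), any term for $u$ is a bracketing of $t_1|\cdots|t_i|x|t_{i+1}|\cdots|t_m$, where the $t_j$ are the subterms branching off the path to $x$. Associate to it the operations $A=t_1|\cdots|t_i$ and $B=t_{i+1}|\cdots|t_m$. A move inside some $t_j$ does not change them. Any other move is applied to a subterm having $x$ as a pillar. Neither side of \eqref{inter} has a pillar, and neither does a product $/$. So the move is a reassociation of $|$, which again does not change $A$ and $B$.

(b) We use induction on the arity. As $u$ is not a letter, we only need to consider $u=U|V$. Neither $U$ nor $V$ has a pillar, so $U=A/C$ and $V=B/D$, and then $u=(A|B)/(C|D)$.
\end{proof}

For a quadruple of non-empty operations, we write
$$\sq{A}{B}{C}{D}$$
for the common value of the two sides of \eqref{inter}, and call it a \textit{square}. Its \textit{rows} are $A|B$ and $C|D$, and its \textit{columns} are $A/C$ and $B/D$. A square is full, and its value is determined by its rows and also by its columns. The next lemma says that this accounts for all equalities between full operations. It is our version of the common refinement argument of \cite{BaM}.

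\begin{lemma}
Every full operation $u$ is a square. Let $\varphi$ be a function on the set of quadruples whose square is $u$. Suppose that $\varphi$ agrees on quadruples with the same rows, and also on quadruples with the same columns. Then $\varphi$ is constant.
\label{refine}
\end{lemma}

\begin{proof}
Consider a term $t_1|t_2$ for $u$. Since $t_1$ and $t_2$ have no pillars, Lemma \ref{pillar}(b) gives a quadruple with columns $t_1$ and $t_2$. Assign to the term the value of $\varphi$ on this quadruple; this depends only on the operations represented by $t_1$ and $t_2$. Treat terms $t_1/t_2$ in the same way, using rows. Every value of $\varphi$ is assigned to some term, so it suffices to show that moves preserve the assigned value.

This is clear for a move below the root. For an interchange at the root, both terms receive the value $\varphi(A,B,C,D)$. By symmetry, it remains to compare $(t_1|t_2)|t_3$ with $t_1|(t_2|t_3)$. Use Lemma \ref{pillar}(b) to write $t_i=A_i/C_i$. The two terms are then refined by
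$$\sq{A_1|A_2}{A_3}{C_1|C_2}{C_3}\qquad\text{and}\qquad\sq{A_1}{A_2|A_3}{C_1}{C_2|C_3},$$
which have the same rows.
\end{proof}

We now look for a convenient square representing a given operation. Write $A\approx A'$ if $A$ can be replaced by $A'$ in the north-west entry of any square without changing its value. If $A\approx A'$, then $A|U\approx A'|U$, because $U$ can be shifted into the north-east entry without changing the rows. Likewise $A/V\approx A'/V$.

\begin{lemma}
\leavevmode
\begin{enumerate}
\item[(a)] We have $(A|U)/V\approx(A/V)|U$ for all operations $A$ and all possibly empty $U,V$.
\item[(b)] For every operation $A$ there are a letter $a$ and possibly empty $U,V$ with $A\approx(a|U)/V$.
\end{enumerate}
\label{flip}
\end{lemma}

\begin{proof}
For (a), each of the following steps preserves either the columns or the rows:
$$\sq{(A|U)/V}{B}{C}{D}=\sq{A|U}{B}{V/C}{D}=\sq{A}{U|B}{V/C}{D}=\sq{A/V}{U|B}{C}{D}=\sq{(A/V)|U}{B}{C}{D}.$$
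Part (b) is clear for a letter. Suppose inductively that $A'\approx(a|U)/V$. Then $A'/V'\approx(a|U)/(V/V')$, and by (a) we have $A'|U'\approx(a/V)|(U|U')\approx(a|U|U')/V$.
\end{proof}

Let $a,b,c,d$ be letters and let $U,U',V,V'$ be possibly empty operations. Choose splittings
$$U=U_1|U_2,\qquad U'=U_1'|U_2',\qquad V=V_1/V_2,\qquad V'=V_1'/V_2'$$
into possibly empty parts. Applying Lemma \ref{flip}(a) in each of the four entries gives
\begin{equation}
\sq{(a|U_1)/V_1}{(U_2|b)/V_1'}{V_2/(c|U_1')}{V_2'/(U_2'|d)}
=\sq{(a/V_1)|U_1}{U_2|(b/V_1')}{(V_2/c)|U_1'}{U_2'|(V_2'/d)}.
\label{cross}
\end{equation}
The columns on the left do not depend on the splittings of $V$ and $V'$, and the rows on the right do not depend on those of $U$ and $U'$. So the operation \eqref{cross} is independent of all four splittings. We call it the \textit{cross} with north, south, west and east \textit{arms} $U,U',V,V'$. Thanks to the two forms in \eqref{cross}, this construction is compatible with all symmetries of the square.

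By Lemma \ref{refine} and Lemma \ref{flip}(b), applied in each entry, \textit{every full operation is a cross}. The north side word of \eqref{cross} is $a\,N(U)\,b$, and similarly for the other sides. In particular, an arm is non-empty exactly when its side has a port.

By a \textit{factor} of an arm we mean a non-empty factor in some decomposition of the arm as a product parallel to its side: $|$ for north and south, $/$ for west and east. A non-empty arm counts as a factor of itself. For $Z$ in the north, south, west or east arm, we write $Z\cdot P$ for
$$Z/P,\qquad P/Z,\qquad Z|P,\qquad P|Z$$
respectively. Thus $P$ is attached to the side of $Z$ that faces the centre.

\begin{lemma}
Let $Z\cdot P$ be a factor of one arm of a cross, and $Z'$ a factor of a different arm. Replacing these factors by $Z$ and $Z'\cdot P$ does not change the cross.
\label{transfer}
\end{lemma}

\begin{proof}
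By symmetry we may assume that the first arm is the north arm $U_0|(Z/P)|U_2$, and that the second is the south or the west arm. Split the north arm just before $U_2$.

Suppose that the second arm is the south arm $U_0'|Z'|U_2'$, and split it just before $U_2'$. In the second form of \eqref{cross}, the replacement affects only the left column, which is itself a square. It is unchanged, since
$$\sq{(a/V_1)|U_0}{Z/P}{(V_2/c)|U_0'}{Z'}=\sq{(a/V_1)|U_0}{Z}{(V_2/c)|U_0'}{P/Z'}.$$

Suppose that the second arm is the west arm $V_0/Z'/V_2$, and split it just before $V_2$. In the first form of \eqref{cross}, the replacement affects only the north-west entry. Put $A=(a|U_0)/V_0$. Three applications of Lemma \ref{flip}(a) and one of \eqref{inter} give
\begin{align*}
\big(a|U_0|(Z/P)\big)/V_0/Z'&\approx(A/Z')|(Z/P)=(A|Z)/(Z'|P)\\
&\approx\big(A/(Z'|P)\big)|Z\approx(a|U_0|Z)/V_0/(Z'|P),
\end{align*}
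as required.
\end{proof}

Fix side words with ports on at least two sides. A \textit{loading} assigns to each port $p$ a \textit{pile}, meaning a finite sequence $(P_1,\dots,P_m)$ of operations with $m\geq0$. We call the $P_i$ \textit{blocks} and regard $P_m$ as the top one. The \textit{value} of the loading is the cross in which each arm is the product, over its ports in their given order, of the operations $(\cdots(p\cdot P_1)\cdots)\cdot P_m$. The interior letters of this cross are the letters of the blocks.

\begin{lemma}
Every full operation with ports on at least two sides is the value of a loading. The value of a loading does not change when the top block of a pile is moved to the top of any other pile.
\label{load}
\end{lemma}

\begin{proof}
Write the operation as a cross. We may assume that the north arm and some other arm are non-empty. The north arm is a product of factors each of which is a letter or has the form $Z\cdot P$. As long as there is a factor of the second kind, use Lemma \ref{transfer} to move $P$ to the other arm. The north arm loses letters at each step, so it ends up as a product of letters, which are its ports. Now clear each of the remaining arms in the same way, moving each $P$ onto the pile of the first north port. The result is the value of a loading.

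For two piles on different sides, the second claim is Lemma \ref{transfer}. For two piles on the same side, move the block by way of a pile on another side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Up to symmetry, the five cases are exhaustive and mutually exclusive. Case (i) is Lemma \ref{pillar}(a).

\smallskip
\textit{Case} (ii). The operation $u$ is a cross with at most a north arm, which is the stated form. For uniqueness, note that $W(u)=ac$ and $E(u)=bd$. By (F3), every square representing $u$ therefore has the form
\begin{equation}
\sq{a|U_1}{U_2|b}{c|U_1'}{U_2'|d},
\label{short}
\end{equation}
with possibly empty $U_i,U_i'$. These are determined by the entries, by Lemma \ref{pillar}(a). Since $S(u)=cd$, both $U_1'$ and $U_2'$ are empty. Put $\varphi=U_1|U_2$. By Lemma \ref{pillar}(a), the row $a|U_1|U_2|b$ determines $\varphi$. By the same lemma, applied first to a beam and then to a pillar, the columns $(a|U_1)/c$ and $(U_2|b)/d$ determine $U_1$ and $U_2$. So $\varphi$ is constant by Lemma \ref{refine}. Any expression $u=(a|U|b)/(c|d)$ gives a square with $\varphi=U$, and hence $U$ is unique.

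\smallskip
\textit{Case} (iii). By Lemma \ref{load}, $u$ is the value of a loading with all blocks on $p$. Hence, for some possibly empty $P$,
$$u=\sq{a|(p/P)}{b}{c|q}{d}=(a/c)|(p/P/q)|(b/d).$$
Again, every square representing $u$ has the form \eqref{short}. Since $N(u)=apb$, one of $U_1,U_2$ is empty and the other is $p/P_1$, for a unique and possibly empty $P_1$. Likewise one of $U_1',U_2'$ is empty and the other is $P_2/q$. Put $\varphi=P_1/P_2$.

The rows determine $P_1$ and $P_2$ by Lemma \ref{pillar}(a). So do the columns if $p$ and $q$ lie in different columns. Otherwise we may assume that both lie in the left column, which is then
$$\big(a|(p/P_1)\big)/\big(c|(P_2/q)\big)=(a/c)|(p/P_1/P_2/q).$$
This is a cross with corners $a,p,c,q$ and east arm $P_1/P_2$, its other arms being empty. It determines $P_1/P_2$ by case (ii). So $\varphi$ is constant by Lemma \ref{refine}, and $P$ is unique.

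\smallskip
\textit{Case} (iv). For operations $P_1,\dots,P_m$, let $[P_1,\dots,P_m]$ denote the cross with west arm $q|P_1|\cdots|P_i$, north arm $p/P_m/\cdots/P_{i+1}$, and no other arms. By Lemma \ref{load} this does not depend on $i$, and $u$ has this form. Taking $i=m$ and $i=0$ respectively, we find
$$[\dots,A|B,\dots]=[\dots,A,B,\dots],\qquad[\dots,A/B,\dots]=[\dots,B,A,\dots].$$
Splitting all blocks into letters gives $u=[x_1,\dots,x_r]$, which is the stated form. Splitting the two sides of \eqref{inter} gives
$$[\dots,C,D,A,B,\dots]=[\dots,C,A,D,B,\dots].$$
So any two adjacent letters among $x_2,\dots,x_{r-1}$ can be transposed.

It remains to show that $x_1$ and $x_r$ are invariants of $u$. Define the \textit{reading} $\rho(t)$ of a term by $\rho(x)=x$ for letters, $\rho(A|B)=\rho(A)\rho(B)$ and $\rho(A/B)=\rho(B)\rho(A)$. For a term $t$ representing $u$, let $\rho^\circ(t)$ be the result of deleting the boundary letters from $\rho(t)$. For the term in the statement, this is $x_1\cdots x_r$. Reassociation does not change $\rho$. An interchange, applied to a subterm $t'$ with entries $A,B,C,D$, exchanges the two middle factors of the subword
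$$\rho(C)\rho(D)\rho(A)\rho(B).$$
If all letters of $t'$ are interior in $t$, then $\rho(C)$ and $\rho(B)$ survive in $\rho^\circ(t)$, and so its first and last letters do not change.

Suppose instead that $t'$ contains a boundary letter of $t$. The side words of $t$ are $N=apb$, $W=aqc$, $S=cd$ and $E=bd$, and each side word of $t'$ has length at least two. If $t'$ contains one of $b,c,d$, then by (F1) it contains $d$, and hence $S(t')=cd$ and $E(t')=bd$. Thus $S(D)=E(D)=d$, so that $D=d$ by (F2) and (F3). If $t'$ contains none of $b,c,d$, then by (F1) it contains $a$, and hence $N(t')=ap$ and $W(t')=aq$. In the same way this forces $A=a$. In both situations one of the two exchanged factors is deleted, so $\rho^\circ(t)$ does not change at all.

\smallskip
\textit{Case} (v). We first claim that the value of a loading depends only on its set of blocks. Fix three of the piles and an ordering of the blocks, and use Lemma \ref{load} to move all blocks to the second pile. By moving blocks back and forth between the second and third piles, we can expose any one of them. We can therefore move the blocks to the first pile one at a time, in the chosen order. This proves the claim.

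Next we show that a block $P$ which is not a letter can be split into two blocks without changing the value. By symmetry, suppose that $P=P'|P''$. If there is a port on the west or east side, move $P$ to the top of its pile. By associativity it can there be regarded as the two blocks $P'$ and $P''$. Otherwise all ports lie on the north and south sides. As there are at least three, we may assume that there are consecutive ports $p,p'$ on the north side and a port $q$ on the south side. Move all blocks to $q$, with $P$ on top. By Lemma \ref{transfer} we can move $P$ to the factor $p|p'$ of the north arm, and
$$(p|p')/(P'|P'')=(p/P')|(p'/P'').$$
This is a loading in which $P$ has been replaced by $P'$ and $P''$.

It follows that $u$ is the value of a loading whose blocks are its interior letters. By the first claim, $u$ is determined by its side words and the set of these letters. Conversely, such a loading realizes any prescribed data.
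\end{proof}

\section{The proofs of the corollaries and of Theorem 4}

\begin{proof}[Proof of Corollary \ref{stab}]
(a) A permutation fixing $u$ fixes its side words, and hence each boundary letter. In cases (i)--(iii), uniqueness shows that such a permutation fixes $u$ exactly when it fixes $A$ and $B$, or $U$, or $P$, and we conclude by induction. In cases (iv) and (v), the claim is contained in Theorem \ref{main}.

(b) Up to symmetry there are three ways to place three ports, not all on one side: two on one side and one on the opposite side, two on one side and one on an adjacent side, or one on each of three sides. Adding two interior letters gives three operations of arity nine, each fixed by the transposition of those letters. The fourth relation is the transposition of $x_2$ and $x_3$ in case (iv) with $r=4$.

By the recursive definition of pools, it suffices to treat an operation $u$ in case (iv) or (v). In case (iv), the transposition of $x_i$ and $x_{i+1}$, for $1<i<r-1$, is obtained from the fourth relation by substituting $x_1|\cdots|x_{i-1}$ and $x_{i+2}|\cdots|x_r$ for its first and last interior letters.

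In case (v), let $x,y$ be interior letters of $u$. Choose one of the relations of arity nine, with interior letters $x,y$, that has at most as many ports as $u$ on each side. Substituting $a|p_1|\cdots|p_m$ for the corner $a$ adds $m$ ports to the north side and changes no other side. The other three sides can be lengthened in the same way at the other three corners. Substituting $p\cdot P$ for a port $p$ adds the letters of $P$ to the interior. In this way we obtain an operation with the side words and interior letters of $u$, and by Theorem \ref{main} it is $u$.

(c) The free double semigroup on a set $X$ is $\coprod_n\DS(n)\times_{\Sigma_n}X^n$. Given a term, regard the occurrences of its letters as distinct and record recursively the data of Theorem \ref{main}, using the leftmost pillar or the uppermost beam in case (i). Then replace each occurrence by its letter, so that pools become multisets. Two terms are equal exactly when their records agree.

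The record can be computed in polynomial time. The side words and the word $\rho^\circ$ are read off the term. The proof of Lemma \ref{pillar} constructs $A$ and $B$ in case (i), and constructs a square in cases (ii) and (iii), from which $U$ and $P$ are read off as the values of $\varphi$. Each step removes at least one letter and passes to terms on disjoint sets of the remaining letters, so there are at most $n$ steps for a term of length $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The following decompositions are compatible with relabelling, so they apply to both generating series. In each case $z$ counts finite sets.

Let $g$ count the operations with a pillar. Cutting at the leftmost pillar gives $g=(1+f-g)\,t\,(1+f)$, so that $g=t(1+f)^2/(1+t(1+f))$. The same series counts the operations with a beam, and only a single letter has both. So the operations that are not full contribute $2g-t$.

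For a full operation, the corners contribute a factor $t^4$. Case (ii) then contributes $1+4f$, case (iii) contributes $2t^2(1+f)$, and case (iv) contributes $4t^2(1+t+t^2z)$. The series $\gamma$ counts the placements of at least three ports that are not all on one side, so case (v) contributes $z\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{question}]
Write $|$ for the product of $\M_k$ and $/$ for that of $\M_l$. Fix bracketings $A$ of $a_1|\cdots|a_{k-3}$ and $Q$ of $q_1/\cdots/q_{l-2}$, and put
$$T(Z_1,Z_2;Y)=(A|Z_1|Z_2|b)/\big((c|Y)|d\big).$$
The upper row has at least $k$ factors, so it may be bracketed at will. Bracketing it as $(A|Z_1)|(Z_2|b)$ or as $((A|Z_1)|Z_2)|b$, and applying \eqref{inter} twice, we obtain
$$T(Z_1,Z_2;Y)=\big((A/c)|(Z_1/Y)\big)\,\big|\,\big((Z_2|b)/d\big)=\Big(\big((A|Z_1)/c\big)|(Z_2/Y)\Big)\,\Big|\,(b/d).$$
Hence, for $i=1$ and for $i=2$, the operation $T$ depends on the pair $(Z_i,Y)$ only through $Z_i/Y$. If $Y$ is a product under $/$ of at least $l-2$ factors, then $(Z/P)/Y=Z/(P/Y)$ for all $Z$ and $P$. Therefore
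\begin{align*}
T(p/x,\,p'/y;\,Q)&=T(p,\,p'/y;\,x/Q)=T\big(p,\,p';\,y/(x/Q)\big)\\
&=T(p/y,\,p';\,x/Q)=T(p/y,\,p'/x;\,Q).
\end{align*}
This operation has $(k-3)+(l-2)+7=k+l+2$ letters and is fixed by the transposition of $x$ and $y$. The last claim follows from the symmetry of the tensor product, since $k+l+2<kl$ when $k\geq4$ and $l\geq3$.
\end{proof}

\section{Concluding remarks}

We close by relating the result to earlier work, and by saying what our method gives for more than two tensor factors.

\begin{remark}
\leavevmode
\begin{enumerate}
\item[(a)] Kock's $4\times4$ array falls under case (v), with eight ports. So does the operation
$$(a_1|a_2)/(a_3|a_4|a_5|a_6)/(a_7|a_8|a_9),$$
in which Bremner and Madariaga transpose $a_4$ and $a_5$; its ports are $a_3$, $a_6$ and $a_8$. Since a pool lies inside at least six other letters, and inside at least seven in case (v), Corollary \ref{stab} gives a proof without computer that $\DS$ is $\Sigma$-free up to arity eight. Relations of arities nine and ten go back to \cite{BM,BB}; what is new in Corollary \ref{stab}(b) is that no others are needed. The picture of sliding tiles behind Lemmas \ref{flip} and \ref{transfer} is Kock's.
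\item[(b)] Fiedorowicz and Vogt \cite{FV} treat the word problem for general tensor products in arities at most two. Bremner and Dotsenko \cite{BD} solve it for absolutely free operads, by showing that a model by subdivided cubes is faithful. Comparing the first cuts of two composites is also the method behind the general associativity theorem of Dawson and Par\'e \cite{DP} for double categories. The word problem for free double categories was solved by Delpeuch \cite{Del}. It differs from ours, since there tiles must match along their edges and identities are present.
\item[(c)] Let $C_1^+$ be the little intervals operad with its nullary operation removed. Since $\pi_0$ preserves colimits and finite products, $\pi_0(C_1^+\otimes C_1^+)=\DS$. In contrast, $C_1\otimes C_1$ is equivalent to the little squares operad \cite{Dunn,BaM}, whose spaces are connected. Theorem \ref{main} thus describes, on path components, how Dunn additivity fails without the unit. It says nothing about the higher homotopy groups of $C_1^+\otimes C_1^+$.
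\end{enumerate}
\label{history}
\end{remark}

\begin{remark}
We do not obtain a classification for $\As^{\otimes d}$ with $d\geq3$. We can, however, show that its first commutativity relations also have arity nine. Those of $\DS$ persist, so we only need to exclude lower arities, and we do so by induction on $d$.

An operation $u$ has $2d$ facets in $\As^{\otimes(d-1)}$, defined like the side words. Suppose that $u$ has arity $n\leq8$ and is fixed by a permutation $\sigma\neq1$. By induction $\sigma$ fixes every letter on a facet, so $u$ has at least two interior letters. In a term for $u$, the path to an interior letter enters both the first and the second argument of each of the $d$ products. The first time each of these $2d$ events occurs, the other argument contains a boundary letter. This gives $2d$ disjoint subterms containing boundary letters, and so $2d+2\leq n$.

Hence $d=3$ and $n=8$, and each of the six subterms contains exactly one boundary letter. One of them is an argument of the root. If it were a product, both of its factors would meet a facet, so it is a letter. Thus $u$ is the product of a boundary letter and an operation $u'$ of arity seven, which is unique by the argument of Lemma \ref{pillar}(a). Then $\sigma$ fixes $u'$, contradicting the bound $2d+2\leq n$ applied to $u'$.
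\end{remark}

\end{document}
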